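\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Validity and breakdown of the magnetic instanton formula]
{Tunneling between 2D pure magnetic wells:\\
validity and breakdown of the instanton formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the tunneling gap between two symmetric analytic magnetic wells
under geometric conditions which put no bound on the variations of the field.
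We also show that the instanton formula is false in general: for explicit
positive polynomial fields it holds down to a critical value of the minimum of
the field, and just below that value the gap is exponentially larger, with an
exponent that we determine.
\end{abstract}

\maketitle

\section{Introduction}

The main use of exponential decay estimates for eigenfunctions is to measure
the tunneling effect between two wells. This article deals with that effect
when the wells are created by a magnetic field alone. Given a positive function
$B$ on the plane, we consider
\[
\Lh=(-ih\nabla-\mathbf A)^2,\qquad \partial_xA_2-\partial_yA_1=B(x,y),
\]
and its two lowest eigenvalues $\lambda_0(h)\le\lambda_1(h)$, in the limit
$h\to0$.

\medskip

For a single analytic well, Guedes Bonthonneau, Raymond and V\~u Ng\d{o}c
\cite{GRV} proved that the first eigenfunctions are $\O(e^{-c/h})$ away from the
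well. They asked for the optimal rate, with tunneling in view. There is a
natural candidate. At low energy the field itself acts as an effective
Hamiltonian, so the particle should tunnel along the complex curve
$\{B=\min B\}$, the \emph{instanton}. Fournais, Guedes Bonthonneau, Morin and
Raymond \cite{FGMR} proved the resulting formula for bounded fields which vary
mildly on a complex strip.

\medskip

For an electric potential, the Agmon distance gives the tunneling exponent
however large the barrier is \cite{HS84,Simon}. We ask whether the magnetic
instanton has the same status. It does for a class of fields of arbitrary
amplitude, but not for all fields, and we exhibit the transition.

\subsection{Statement of the results}

We continue the field to imaginary $y$ and write
\[
E(x,t)=B(x,it),\qquad a(x,t)=\int_0^tE(x,t')\dd t',\qquad t=\tau+is .
\]
For real $x$, we denote by $E_s(x,\tau)$ and $a_s(x,\tau)$ the real parts of $E$
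and $a$. The $(x,\tau)$-plane at a given $s$ is called a \emph{slice}. Our
assumptions are the following.
\begin{enumerate}[label=\textup{(\roman*)}.,ref=\textup{(\roman*)}]
\item\label{as1} $B$ is real analytic, even in $x$ and even in $y$. Its minimum
$b>0$ is attained only at $(\pm1,0)$, and $\liminf_\infty B>b$. The Hessian of
$B$ at the minima is $\operatorname{diag}(2\alpha,2\beta)$, with $\alpha,\beta>0$.
\item\label{as2} There are $r_0>0$ and $m\ge0$ with the following property,
where $\Lambda=\langle s\rangle^m$. Every compact interval $I$ has a complex
neighborhood $\mathcal V$ such that $E$ is holomorphic with $|E|\le C\Lambda$ on
$\mathcal V\times\{|\tau|<r_0\}$, and $E_s\ge b+\Lambda/C$ on
$I\times(-r_0,r_0)$ for $|s|\ge C$. Moreover $E_s>E_0$ on $\R\times(-r_0,r_0)$
for $s\neq0$.
\item\label{as3} There is an even real analytic function
$\gamma:[-1,1]\to[0,r_0)$, vanishing exactly at $\pm1$, such that for $|x|<1$
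\[
E(x,\gamma(x))=b,\qquad \partial_tE(x,\gamma(x))<0,\qquad
E(x,\tau)>b\ \text{ if }0\le\tau<\gamma(x).
\]
\item\label{as4} There is a Lipschitz function $\Gamma\ge0$ on $\R$, supported in
$[-1,1)$, with $\Gamma=\gamma$ on $[-1,0]$ and $\Gamma<\gamma$ on $(0,1)$, such
that the functions $\Gamma_s\in[0,\Gamma]$ defined by
$a_s(x,\Gamma_s(x))=a_0(x,\Gamma(x))$ satisfy $\inf_{s,x}\Gamma_s'(x)>-1$.
\end{enumerate}
The graph of $\gamma$ is the instanton. Assumption \ref{as4} says that one can
come down from its midpoint to the real axis with slope larger than $-1$. We
identify functions with their graphs.

A \emph{causal path} in a slice is a curve $x=X(\tau)$, with $X$ $1$-Lipschitz,
run upward or downward. An \emph{excursion} over $\Gamma_s$ is a non-trivial
upward causal path which has both ends on $\Gamma_s$ and is otherwise strictly
above $\Gamma_s$. By \ref{as4}, it ends to the right of its starting point.
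Together with an arc of $\Gamma_s$ it bounds a region $\Omega$, and its
\emph{flux} is $\iint_\Omega E_s\dd x\dd\tau$.

\begin{theorem}\label{thm.formula}
Assume \ref{as1}--\ref{as4}, and that every excursion over $\Gamma$ in the slice
$s=0$ has positive flux. Then
\begin{equation}\label{eq.formula}
\lambda_1(h)-\lambda_0(h)=(1+o(1))\,
\frac{4\alpha^{3/4}\beta^{1/4}e^{\mathcal I}}{\sqrt{\pi b}}\;h^{3/2}e^{-S/h},
\qquad S=\int_{-1}^1\int_0^{\gamma(x)}B(x,i\tau)\dd\tau\dd x,
\end{equation}
where
\[
\mathcal I=\int_{-1}^0\Big(T(x)-\frac1{1+x}\Big)\dd x,\qquad
T=\frac{(\sqrt\alpha+\sqrt\beta)^2-\frac12\Delta B+\frac1b(B_x^2+B_y^2)}{|B_y|}
\bigg|_{y=i\gamma(x)} .
\]
\end{theorem}

Excursions exist only if $\Gamma$ has slope at least $1$ somewhere. They then
reach the region above the instanton, where $B(x,i\tau)$ may be negative. Our
second result shows that the condition on their flux marks a true transition.

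\begin{theorem}\label{thm.poly}
Let $n\ge1$ be an integer, let $k>2$, and let
\[
B(x,y)=b+(1-x^{2n})^2+ky^2,\qquad \gamma(x)=(1-x^{2n})/\sqrt k .
\]
Assumptions \ref{as1}--\ref{as4} hold for all $b>0$. There is
$b_c=b_c(n,k)\in[0,1]$, equal to $0$ if and only if $k\ge4n^2$, with the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}.]
\item Formula \eqref{eq.formula} holds for every $b>b_c$.
\item If $n\ge n_0(k)$, there is $\delta>0$ such that, for every
$b\in(b_c-\delta,b_c)$,
\begin{equation}\label{eq.break}
\lim_{h\to0}h\log\big(\lambda_1(h)-\lambda_0(h)\big)=-(S+2F)>-S,
\end{equation}
where $F<0$ is the infimum of the fluxes of the excursions over $\Gamma$.
\end{enumerate}
\end{theorem}

The threshold $b_c$ is the supremum of the mean values of
$k\tau^2-(1-x^{2n})^2$ over the regions $\Omega$. We will see that
$F\le-c(b_c-b)$ with $c>0$, so that the tunneling exponent has a corner at $b_c$.
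Part (b) is a special case of a criterion for general fields, Theorem
\ref{thm.break}.

For example, the quartic well $B=b+(1-x^2)^2+ky^2$ satisfies, for all $k\ge4$ and
all $b>0$,
\[
\lambda_1-\lambda_0\sim\frac{16\sqrt2\,k^{1/4}}{\sqrt{\pi b}}
\exp\Big(\frac3{\sqrt k}-\frac{20k-16}{15b\sqrt k}\Big)\,
h^{3/2}\exp\Big(-\frac{140b+64}{105\sqrt k\,h}\Big).
\]
We do not know whether \ref{as4} can be removed. We make no claim for $b$ far
below $b_c$, nor about the optimality of $b_c$ for small $n$.

\subsection{Eigenvalue asymptotics}

We need one result from the spectral theory of magnetic wells.

\begin{theorem}[\cite{HK}]\label{thm.HK}
Under \ref{as1}, the eigenvalues of the Dirichlet realization of $\Lh$ on a
small disc centered at a minimum of $B$ are, for fixed $j=0,1,\dots$,
\[
bh+\Big(\mu_1+\frac{2j\sqrt{\alpha\beta}}b\Big)h^2+o(h^2),\qquad
\mu_1=\frac{(\sqrt\alpha+\sqrt\beta)^2}{2b}.
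\]
\end{theorem}

\subsection{Failure of the effective Hamiltonian}

Let us describe informally where \eqref{eq.break} comes from. In the variables
$(x,\tau)$, the eigenvalue equation is a wave equation. Its solutions are sums
over zigzag light rays, each weighted by $\exp(-\frac1h\int a\dd x)$. Along the
instanton, $\int a\dd x=S$. Where the instanton is steeper than the light rays,
a zigzag can leave it and join it again further on. By Green's formula, this
detour changes the action by the flux of the excursion. If that flux is
negative, the detour is a short cut, and it can be taken once on each side of
the barrier. The effective Hamiltonian cannot detect it, since it runs at a
fixed distance from $\{B=b\}$.

\subsection{Related results}

Tunneling between pure magnetic wells is raised as an open problem in
\cite[Remark 3.4]{HM}. WKB quasimodes were constructed in \cite{BR}. Tunneling
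formulas were obtained for the Neumann problem in \cite{BHR} and for radial
wells in \cite{FMR}.

The closest work is \cite{FGMR}, where the action $S$ and the law
$c\,h^{3/2}e^{-S/h}$ were discovered. It assumes that $|B-b|\le\eps b$ and
$|\partial_xB|\le(1-\eps)b/(2r_0)$, with $\eps<1$, on a strip $|\Im y|<r_0$
containing the instanton. In particular $\Re B>0$ there, and no flux can be
negative. Theorem \ref{thm.formula} does not contain that result, which needs
neither \ref{as4} nor analyticity in $x$.

For electric wells in a constant field, see \cite{Morin} for the radial case,
and \cite{FSW,Buck} for wells designed so that tunneling cancels. In physics,
complex guiding center paths appear in \cite{JK}. Trajectories with an imaginary
transverse coordinate, and switching between branches of the action, appear in
\cite{SDP,Ivlev}.

Three classical ideas enter our proofs. We continue the solution of an elliptic
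equation by solving a hyperbolic one, following Lewy (see
\cite[Chapter 16]{Garabedian}). The sum over zigzags is a form of Feynman's
checkerboard expansion \cite{FH}. Exponentially small errors are obtained by
Cauchy estimates on nested domains, as in \cite{Sjostrand}.

\subsection{Organization and strategy}

The curves $\Gamma_s$ sweep out a surface $M$ in $\C^2$, and we look at a
weighted supremum of the one-well ground state over $M$. In Section
\ref{sec.hyp}, the flux condition is used to show that this supremum controls a
complex neighborhood of $M$. In Section \ref{sec.local}, we show that such a
control improves itself by an exponential factor, except on the instanton, where
it forces the WKB form. Section \ref{sec.agmon} closes this argument and proves
Theorem \ref{thm.formula}. In Section \ref{sec.break}, we compute the effect of
the negative excursions; the point is that they all contribute with the same
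sign. Theorem \ref{thm.poly} is deduced in Appendix \ref{sec.poly}.

\section{Hyperbolic form}\label{sec.hyp}

We call $\Gamma$ \emph{admissible} if it satisfies \ref{as4} with $[-1,0]$ and
$(0,1)$ replaced by $[-1,x_0]$ and $(x_0,1)$, for some $x_0\in[-1,0]$. For
instance $\Gamma=0$ is admissible. Differentiating the definition of $\Gamma_s$
gives
\begin{equation}\label{eq.slope}
E_s(x,\Gamma_s)\Gamma_s'=E_0(x,\Gamma)\Gamma'
+(\partial_xa_0)(x,\Gamma)-(\partial_xa_s)(x,\Gamma_s).
\end{equation}
By \ref{as2}, $\Gamma_s(x)$ is Lipschitz in $(x,s)$ and $\Gamma_s\le C/\Lambda$.
Formula \eqref{eq.slope} shows that admissibility persists when a small constant
is added to $B$, and when $\Gamma$ is replaced by $(\Gamma-\delta)_+$ with
$\delta$ small. In Sections \ref{sec.hyp}--\ref{sec.agmon}, $\Gamma$ is
admissible. In all pointwise estimates $x$ stays in a bounded set, and the
constants do not depend on $s$.

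\subsection{The one-well ground state}

We use the gauge $\mathbf A=(-\int_0^yB,0)$. With $t=iy$, so that the physical
plane is $\{\tau=0\}$ and $y=s$ there, we have
\[
\Lh=h^2\partial_t^2-(h\partial_x+a)^2 .
\]
Choose $0<x_1<x_2<1$ with $\Gamma=0$ on $[x_1,\infty)$. We seal the right well
with a function $0\le V\in\mathscr C_0^\infty((x_2,\infty))$ of $x$ alone, with
$V(1)>0$. Let $u$ be a normalized ground state:
\[
(\Lh+hV)u=h\mu u .
\]
Since $\Lh\ge hB$, every real bounded Lipschitz function $\psi$ satisfies
\begin{equation}\label{eq.naive}
\int(B+V-\mu)|\psi u|^2\le h\int|\nabla\psi|^2|u|^2 .
\end{equation}
The same inequality holds for the other eigenfunctions, with or without $V$. As
recalled in \cite[Section 1.4]{GRV}, it implies that the first eigenfunctions
are $\O(h^\infty)$ away from the wells, so that Theorem \ref{thm.HK} applies.
Thus $\mu=b+h\mu_1+o(h)$ and the eigenvalue $h\mu$ is simple. Also
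$\lambda_0,\lambda_1=h\mu+o(h^2)$, and the rest of the spectrum of $\Lh$ lies
above $h\mu+ch^2$. We choose the phase of $u$ so that
$\overline{u(x,-y)}=u(x,y)$, with $u\ge0$ at the left well.

From now on $u$ is viewed as a function of $(x,t)$. Let
\[
z=x+t,\qquad w=x-t,\qquad g=-h^{-1/2}(2h\partial_w+a)u .
\]
The eigenvalue equation becomes the system
\begin{equation}\label{eq.system}
-(2h\partial_w+a)u=\sqrt h\,g,\qquad (2h\partial_z+a)g=\sqrt h\,(\mu-V-E)u .
\end{equation}
We write $U=(u,g)$ and $|U|=|u|+\Lambda^{-1/2}|g|$. By \eqref{eq.naive},
$\|e^{|y|}u\|=\O(1)$. Interior elliptic estimates, after a change of gauge and of
scale, give on the physical plane
\begin{equation}\label{eq.elliptic}
|U(p)|\le C\sqrt{\Lambda/h}\;\|u\|_{L^2(D(p,\sqrt{h/\Lambda}))}
\le Ch^{-1/2}e^{-|s|/2}.
\end{equation}

For real $x$, the function $u$ extends holomorphically to $|\tau|<r_0$. Indeed,
in each slice, solve the eigenvalue equation as a wave equation, with
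$\partial_t$ replaced by $\partial_\tau$ and with Cauchy data
$(u,-i\partial_su)$ at $\tau=0$. Then $(\partial_s-i\partial_\tau)u$ solves the
same equation with zero data, so it vanishes. The extension is real for real
$t$. Near a point with $x\le x_2$, the linear Cauchy--Kovalevskaya theorem
extends $u$ further to a ball of $\C^2$. The radius of this ball does not depend
on the size of the lower order coefficients, hence not on $h$ or $s$.

\subsection{Sums over zigzags}

Let
\[
M=\{(x,\Gamma_s(x)+is):x,s\in\R\},\qquad
W(x)=\int_{-1}^xa_0(x',\Gamma(x'))\dd x' .
\]
Then $\Re(a\dd x)=\dd W$ on $M$. Since $\inf\Gamma_s'>-1$, the surface $M$ is a
Lipschitz graph $w=w_M(z)$ over $\C$, with $\Im w_M=-\Im z$. At points with $x$
real, and at points close to $M$, we set
\[
P_M=\int_w^{w_M(z)}E\dd w',\qquad
\Theta=W\Big(\frac{z+w_M(z)}2\Big)+\frac12\Re\int_{w_M(z)}^wa\dd w',
\]
the integrals being taken at fixed $z$. From $a_z-a_w=E$ we get
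\begin{equation}\label{eq.Theta}
\dd\Theta=\Re\big(a\dd x-\tfrac12P_M\dd z\big),\qquad \Theta=W\text{ on }M .
\end{equation}
We define the \emph{cost} of a path by $J=\frac12\Re\int P_M\dd z$. The cost of
an excursion is $\int(a_s-W')\dd x$, which is its flux.

An \emph{outgoing path} is a causal path which starts on $\Gamma_s$ and then
either runs upward strictly above $\Gamma_s$, or runs downward strictly below
$\Gamma_s$. Let $Q$ be a point of a slice. Starting from $Q$, follow the line
$z=\text{const}$, downward if $Q$ is above $\Gamma_s$ and upward otherwise, until
it meets $\Gamma_s$. Integrate the first equation in \eqref{eq.system} along this
segment. Do the same with the second equation and the line $w=\text{const}$, and
iterate. This expresses $u(Q)$ and $g(Q)$ as series
\begin{equation}\label{eq.series}
\sum_{j\ge0}(\pm h^{-1/2})^j\int(u\text{ or }g)(Q_0)\;
e^{-\frac1h\int a\dd x}\prod_{\text{corners}}(1\text{ or }\mu-V-E)
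\dd\tau_1\cdots\dd\tau_j .
\end{equation}
The $j$-th term runs over the outgoing zigzags with $j$ corners, from a variable
point $Q_0\in\Gamma_s$ to $Q$. They are parametrized by the heights of their
corners, and the sign is $+$ for upward zigzags. If $\ell$ bounds the vertical
extent of these paths, the domain of integration has measure at most
$\ell^j/j!$. Hence the series converges and, by \eqref{eq.Theta},
\begin{equation}\label{eq.propag}
(e^{\Theta/h}|U|)(Q)\le Ce^{C\ell\sqrt{\Lambda/h}}\;
\sup\;e^{-J/h}\,(e^{W/h}|U|)(Q_0),
\end{equation}
the supremum being taken over the outgoing paths to $Q$. Using this with
$\Gamma$ replaced by $0$, together with \eqref{eq.elliptic} and
$\Gamma_s\le C/\Lambda$, we get the rough bound
\begin{equation}\label{eq.rough}
|U|\le e^{C/h-|s|/2}\qquad\text{for }x\text{ real and }0\le\tau\le\Gamma_s(x).
\end{equation}

Fix a small $\rho_0>0$. An upward path will be called \emph{long} if it leaves
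the $\rho_0$-neighborhood of $M$ and lies in a slice with $|s|\le1/\rho_0$.

\begin{lemma}\label{lem.cost}
The following properties hold.
\begin{enumerate}[label=\textup{(\alph*)}.]
\item An outgoing path which ends within $\rho_0$ of $M$ and is not long has
$J\ge0$. An excursion which is not long has positive flux.
\item A sequence of long outgoing paths or excursions, whose ends tend to $M$,
has a uniformly convergent subsequence. The limit consists of arcs of some
$\Gamma_s$ and of at least one excursion, and the costs tend to the sum of the
fluxes. One may let $b$ and $\Gamma$ vary along the sequence, as described after
\eqref{eq.slope}.
\item For $s\ne0$, the flux of an excursion over $\Gamma_s$ is strictly larger
than a sum, possibly empty, of fluxes of excursions over $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E_s>0$ near $\{0\le\tau\le\Gamma(x)\}$, and on the whole slice when
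$|s|$ is large. So $\Re P_M>0$ and $\dd z\ge0$ along the upward paths in (a),
while $\Re P_M<0$ and $\dd z\le0$ along the downward ones. Part (b) follows from
Ascoli's theorem, since $P_M=0$ on $M$.

For (c), we write
$\iint_\Omega E_s>\iint_\Omega E_0\ge\iint_\Omega E_0\mathbf 1_{\tau>\Gamma}$. By
Green's formula, the last term is the integral of
$(a_0-W')\mathbf 1_{\tau>\Gamma}\dd x$ along the excursion. This is the sum of the
fluxes of its pieces lying above $\Gamma$.
\end{proof}

\subsection{Complex values of $x$}

\begin{lemma}\label{lem.complex}
Let $p\in M$ with $x(p)\le x_2$, and let $\rho>0$ be small. Suppose that
$e^{\Theta/h}|U|\le N$ at the points within $\rho$ of $p$ where $x$ is real. Then
$e^{\Theta/h}|U|\le Ne^{C\sqrt{\Lambda/h}}$ on the ball of $\C^2$ with center $p$
and radius $\rho/C$.
\end{lemma}

\begin{proof}
Write $P_M=(w_M(z)-w)\widetilde E$. The function $\widetilde E$ is an average of
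$E$, so it is Lipschitz and $\Re\widetilde E\ge\Lambda/C$. We repeat the iteration
leading to \eqref{eq.series}, now with $\sigma=\Im x$ as the time variable and
with data on $\{\sigma=0\}$. The first equation is integrated along the curves
$\dd z=0$, $\dd w=2i\dd\sigma$, which have zero cost. The second one is
integrated along the curves
\[
\dd w=0,\qquad \dd z=2i\,\overline{\widetilde E}\,(\Re\widetilde E)^{-1}\dd\sigma .
\]
Since $\Im(w-w_M)=2\sigma$, on these curves
$\Re(P_M\dd z)=4|\widetilde E|^2(\Re\widetilde E)^{-1}\sigma\dd\sigma$. This is
non-negative when $|\sigma|$ increases. All the paths in the series therefore
have $J\ge0$, and their speed is bounded.
\end{proof}

\section{Local estimates}\label{sec.local}

Given a holomorphic function $w_0(z)$, we define $P$, $\theta$ and $f$ by
\begin{equation}\label{eq.theta}
P=\int_w^{w_0(z)}E\dd w',\qquad \dd\theta=a\dd x-\tfrac12P\dd z,\qquad
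u=e^{-\theta/h}f .
\end{equation}
The form in the middle is closed because $a_z-a_w=E$. Where $V=0$, the system
\eqref{eq.system} reads
\begin{equation}\label{eq.f}
g=-2\sqrt h\,e^{-\theta/h}f_w,\qquad (P+2h\partial_z)f_w=\tfrac12(E-\mu)f .
\end{equation}
Suppose that the curve $w=w_0(z)$ passes through $p\in M$, and that
$\Re\theta=W$ at $p$. Comparing \eqref{eq.Theta} and \eqref{eq.theta}, we see that
$\Re\theta-\Theta$ depends on $z$ alone, and that
\begin{equation}\label{eq.touch}
|\Re\theta-\Theta|\le C\Lambda|z-z(p)|^2 .
\end{equation}
Thus we lose a factor $e^{C\eta^2/h}$ on a disc of radius $\eta$ in $z$. The next
two lemmas gain $e^{-c\eta/h}$.

\subsection{Away from the level curve}

\begin{lemma}\label{lem.off}
Let $p=(z_1,w_1)$ and $w_0\equiv w_1$. Let $D$ be a closed disc with $w_1$ in its
interior. Assume that $\Re E>0$ on $\{z_1\}\times D$, that $|E(p)|>b/2$, and that
$E(p)\neq b$. Let $\mathsf n(\eta)$ be the supremum of $|f|+|f_w|$ on
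$\{|z-z_1|\le\eta\}\times D$. Then there are $c,C>0$ such that, for all small
$\eta$ and $h$,
\[
\mathsf n(\eta)\le Ce^{-c\eta\Lambda/h}\,\mathsf n(2\eta).
\]
The constants are uniform for $p\in M$ outside a neighborhood of $\{E=b\}$, when
$D$ is centered at $w_1$ and has a small fixed radius.
\end{lemma}

\begin{proof}
Write $P=-(w-w_1)\widetilde E$, where $\Re\widetilde E>0$. Then \eqref{eq.f}
becomes
\[
(w-w_1)f_w+\nu f=\frac{2h}{\widetilde E}\,\partial_zf_w,\qquad
\nu=\frac{E-\mu}{2\widetilde E}.
\]
Take first $z=z_1$ and $\mu=b$. The number $\nu_1=\nu(p)=\frac12(1-b/E(p))$ is
non-zero, and $\Re\nu_1>-\frac12$. A conjugation by
$\exp\int(\nu-\nu_1)(w-w_1)^{-1}\dd w$ replaces $\nu$ by $\nu_1$. The operator on
the left then has the inverse
\[
\phi\longmapsto\frac{\phi(w_1)}{\nu_1}
+\int_0^1\sigma^{\nu_1-1}\big(\phi(w_1+\sigma(w-w_1))-\phi(w_1)\big)\dd\sigma ,
\]
which is bounded for the supremum norm on $D$. The equation on $\partial D$ and
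the maximum principle also bound $f_w$. So the left-hand side controls
$\sup_D(|f|+|f_w|)$. This remains true for $(z,\mu)$ close to $(z_1,b)$.

Cauchy's estimate in $z$ now gives
$\mathsf n(\eta')\le\frac{Ch}{\Lambda\delta}\mathsf n(\eta'+\delta)$. We take
$\delta=eCh/\Lambda$ and iterate $\lfloor\eta/\delta\rfloor$ times. The uniformity
follows from \ref{as2}.
\end{proof}

\subsection{Along the level curve}

Near the arc $-1\le x\le0$ of the instanton, the complex curve
$\mathcal C=\{t=\gamma(x)\}$ is a graph $w=w_0(z)$. Unless stated otherwise, $P$,
$\theta$ and $f$ now refer to this choice, with $\theta=0$ at the well
$p_*=(-1,0)$. Both $E-b$ and $P$ vanish on $\mathcal C$, and $P_w=-b$ there. Hence
\[
\kappa=\frac{E-b}{2P}
\]
is holomorphic. Taylor's formula gives, on $\mathcal C$,
\begin{equation}\label{eq.kappa}
\kappa=-\frac{E_w}{2b}=\frac{(1+\gamma')E_t}{4b},\qquad
\frac{\kappa_w}\kappa=\kappa+\frac{E_{ww}}{2E_w}.
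\end{equation}
In particular $\kappa<0$ on the arc $-1<x\le0$. At the well
$\gamma'=\sqrt{\alpha/\beta}$ and, up to terms of higher order,
\begin{equation}\label{eq.well}
\kappa\simeq-\frac{\sqrt\alpha+\sqrt\beta}{4b}\big(\sqrt\alpha(x+1)+\sqrt\beta\,t\big),
\qquad
\Re\theta|_{\tau=0}\simeq\frac b2\,
\frac{\sqrt\alpha(x+1)^2+\sqrt\beta\,y^2}{\sqrt\alpha+\sqrt\beta}.
\end{equation}

We define an amplitude $A$, as in the WKB construction of \cite{BR}, by
\begin{equation}\label{eq.A}
A_w=\kappa A,\qquad
\kappa\frac{A_z}A+\kappa_z+\frac{\mu_1}4=0\ \text{ on }\mathcal C,\qquad A(p_*)=1 .
\end{equation}
By \eqref{eq.well}, $\kappa|_{\mathcal C}$ has a simple zero at $p_*$, and
$\kappa_z(p_*)=-\mu_1/4$. So $A$ is holomorphic and does not vanish. It is
positive when $x$ and $t$ are real. Let a prime denote the derivative
$(1+\gamma')\partial_z+(1-\gamma')\partial_w$ along the instanton. Then
\eqref{eq.A} gives
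\[
(\log|A\kappa|)'=(1-\gamma')\Big(\kappa+\frac{\kappa_w}\kappa\Big)
-\frac{(1+\gamma')\mu_1}{4\kappa}.
\]
We insert \eqref{eq.kappa} and the identities
\[
(1-\gamma')E_{ww}=E_w'-\tfrac14(1+\gamma')\Delta B,\qquad
(1-\gamma'^2)E_t^2=-(B_x^2+B_y^2).
\]
The result is $(\log A^2|\kappa|)'=T$. With \eqref{eq.well}, we find at
$p_0=(0,\gamma(0))$
\begin{equation}\label{eq.A0}
(A^2|\kappa|)(p_0)=\frac{\sqrt\alpha(\sqrt\alpha+\sqrt\beta)}{2b}\,e^{\mathcal I}.
\end{equation}

We now write $u=Ae^{-\theta/h}r$. Equation \eqref{eq.f} becomes
\begin{gather}
g=-2\sqrt h\,Ae^{-\theta/h}(\kappa r+r_w),\label{eq.gr}\\
Pr_w=-2h\mathcal Qr,\qquad
\mathcal Qr=\Big(\partial_z+\frac{A_z}A\Big)r_w+\kappa r_z+\zeta r,\label{eq.r}
\end{gather}
where $\zeta=\kappa A_z/A+\kappa_z+(\mu-b)/(4h)$. This function is bounded, and on
$\mathcal C$ it equals a constant $\eps_h=o(1)$. The same construction applies
near any arc of the instanton which avoids the wells and on which
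$\gamma'\neq-1$.

\begin{lemma}\label{lem.on}
Let $K$ be either $\{p_*\}$ or a compact arc as above, possibly reduced to a
point. Let $p\in K$, let $\rho>0$ be small and fixed, and for small $\eta$ let
\[
\mathcal D_\eta=\{\operatorname{dist}(z,z(K))\le\eta,\ |w-w_0(z)|\le\rho+\eta\}.
\]
\begin{enumerate}[label=\textup{(\alph*)}.]
\item As $h\to0$, every holomorphic solution of \eqref{eq.r} satisfies
\[
\sup_{\mathcal D_\eta}(|r-r(p)|+|r_w|)\le o(1)|r(p)|
+Ce^{-c\eta/h}\sup_{\mathcal D_{2\eta}}(|r|+|r_w|).
\]
If $K\ne\{p_*\}$, the constant $c>0$ does not depend on $\eta$.
\item If $K\neq\{p_*\}$, there is a function $r=1+o(1)$, with $r_w=o(1)$ and real
for real arguments, which solves \eqref{eq.r} on $\mathcal D_\eta$ up to
$\O(e^{-c/h})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{\eta'}$ be the supremum on $\mathcal D_{\eta'}$, for
$\eta\le\eta'\le2\eta$. Let $R(z)$ and $G(z)$ be the restrictions of $r$ and $r_w$
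to $\mathcal C$. The condition $\mathcal Qr=0$ on $\mathcal C$ has the form
\begin{equation}\label{eq.R}
\kappa\frac{\dd R}{\dd z}+\eps_hR=-\frac{\dd G}{\dd z}+c_1r_w+c_2r_{ww},
\end{equation}
with bounded coefficients $c_1,c_2$. On $\mathcal C$ we have
$|r_{ww}|\le\|r_w\|_{\eta'}/\rho$. Divide \eqref{eq.R} by $\kappa$ and integrate
along the boundary of the $z$-domain, integrating the term in $G$ by parts. This
bounds the oscillation of $R$ on the boundary, hence inside. Therefore
\begin{equation}\label{eq.osc}
\|r-r(p)\|_{\eta'}\le C\|r_w\|_{\eta'}+C|\eps_h||r(p)|,
\end{equation}
where $C$ is independent of $\eta$ when $\kappa\ne0$ on $K$.

Next, $|P|\ge c$ where $|w-w_0|\ge\rho$. So, if $\mathcal Qr$ vanishes on
$\mathcal C$, the maximum principle and Cauchy's estimate give
\begin{equation}\label{eq.loss}
\|\mathcal Qr/P\|_{\eta'}\le\frac C\delta\,\mathsf n(\eta'+\delta)+C|r(p)|,\qquad
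\mathsf n(\eta')=\|r-r(p)\|_{\eta'}+\|r_w\|_{\eta'} .
\end{equation}
For a solution of \eqref{eq.r} we obtain
$\mathsf n(\eta')\le\frac{Ch}\delta\mathsf n(\eta'+\delta)+o(1)|r(p)|$. Iterating
with $\delta=eCh$ proves (a).

For (b), let $r^0=r^0(z)$ solve \eqref{eq.R} with $r^0(p)=1$. Then $r^0=1+o(1)$.
Define $r^{j+1}$ by the conditions
\[
Pr_w^{j+1}=-2h\mathcal Qr^j,\qquad \mathcal Qr^{j+1}=0\text{ on }\mathcal C,\qquad
r^{j+1}(p)=0 .
\]
By \eqref{eq.osc} and \eqref{eq.loss} with $\delta=\eta/j$, we have
$|r^j|+|r^j_w|\le C(Chj/\eta)^j$ on $\mathcal D_\eta$. The sum of the $r^j$ over
$j\le\eta/(eCh)$ has the required properties.
\end{proof}

\subsection{Near the well}

At $p_*$, the gain in Lemma \ref{lem.on} does not beat the loss
\eqref{eq.touch}. We remove this loss first.

\begin{proposition}\label{prop.well}
In a complex neighborhood of $p_*$, we have $r=c_h(1+o(1))$ and $r_w=o(c_h)$,
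where
\[
c_h^2=\frac{b(\alpha\beta)^{1/4}}{\pi h(\sqrt\alpha+\sqrt\beta)} .
\]
The neighborhood can be kept fixed when a small constant is added to $B$.
\end{proposition}

\begin{proof}
Fix a small disc $D$ centered at $w=-1$. For $z$ near $-1$, set
\[
H(z)=\limsup_{h\to0,\ z'\to z}h\log\sup_{w\in D}(|f|+|f_w|)(z',w),\qquad
H_0(z)=\Re\theta(z,\bar z).
\]
The function $H$ is upper semicontinuous. Section \ref{sec.hyp} with $\Gamma=0$,
for which there are no excursions, gives $H\le H_0$.

Let $\chi$ be smooth, with $0<\chi'\le1$. We claim that $H-\chi(H_0)$ has no
finite local maximum at a point $z_1\ne-1$ close to $-1$. Set
$\sigma=\chi'(H_0(z_1))$, and define $w_1$ by $P(z_1,w_1)=\sigma P(z_1,\bar z_1)$.
This number is not zero, because $\dd H_0=-\frac12\Re(P\dd z)\ne0$ at $z_1$. To
first order, $w_1=\sigma\bar z_1+(1-\sigma)w_0(z_1)$. Since $|w_0'(-1)|<1$, we get
$|w_1+1|\le(1+o(1))|z_1+1|$ as $z_1\to-1$. By \eqref{eq.well}, the linear part of
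$\kappa$ is a multiple of
\[
(\sqrt\alpha+\sqrt\beta)(z+1)+(\sqrt\alpha-\sqrt\beta)(w+1).
\]
Hence $E-b=2\kappa P\neq0$ at $(z_1,w_1)$, and Lemma \ref{lem.off} applies there.

Let $\theta_1$ be the phase attached to the curve $w\equiv w_1$. The function
$\Re(\theta-\theta_1)$ depends only on $z$, and its differential at $z_1$ is that
of $\chi(H_0)$. At a local maximum, Lemma \ref{lem.off} would give
$H(z_1)\le H(z_1)+C\eta^2-c\eta$ for small $\eta$. This proves the claim.

Fix a small $\delta>0$. The same estimate with $\sigma=1$ gives
$H\le\delta-2\delta'$ on the curve $\{H_0=\delta\}$, with some
$\delta'\in(0,\delta)$ which is locally uniform in $b$. Choose $\chi$ with
$\chi(0)=0$ and $\chi(\delta)\ge\delta-2\delta'$. By the claim, $H\le\chi(H_0)$ on
$\{H_0\le\delta\}$. We can make $\chi(\delta')$ as small as we like, so $H\le0$
on $\{H_0\le\delta'\}$.

Lemma \ref{lem.on}(a) now gives $|r-r(p_*)|+|r_w|\le o(1)r(p_*)+e^{-c/h}$ near
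$p_*$. Since $u$ is normalized and concentrates at $p_*$, Laplace's method and
\eqref{eq.well} give $r(p_*)\sim c_h$.
\end{proof}

\section{Complex Agmon estimates and tunneling}\label{sec.agmon}

\subsection{Decay on the surface $M$}

Let $Z\subset M$ be the arc $-1\le x\le x_0$ of the instanton, and let
\[
N=\sup\{e^{W/h}|U|(p):p\in M,\ |x(p)|\le2+2r_0\}.
\]
This number is finite by \eqref{eq.rough}. We write $e^{o(1/h)}$ for any quantity
which is $\O(e^{\eps/h})$ for all $\eps>0$.

\begin{theorem}\label{thm.agmon}
Assume that all the excursions over $\Gamma$ have positive flux. Then
$N=e^{o(1/h)}$. In a complex neighborhood of $Z$, we have $r=c_h(1+o(1))$ and
$r_w=o(c_h)$. On $M\cap\{-1\le x\le x_2\}$, outside any neighborhood of $Z$, we
have $e^{W/h}|U|=\O(e^{-c/h})$.
\end{theorem}

\begin{proof}
Let $M'=M\cap\{-1\le x\le x_2\}$. By Lemma \ref{lem.cost}, all the outgoing paths
ending close enough to $M'$ have $J\ge0$. By \eqref{eq.propag} and Lemma
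\ref{lem.complex},
\begin{equation}\label{eq.tube}
e^{\Theta/h}|U|\le Ne^{C\sqrt{\Lambda/h}}
\end{equation}
within a fixed distance of $M'$ in $\C^2$.

By \ref{as2} and \ref{as3}, $\Re E>b$ on $M'\setminus Z$. We combine
\eqref{eq.tube}, \eqref{eq.touch} and Lemma \ref{lem.off}, with $\eta$ so small
that $C\eta^2<c\eta/2$. For any neighborhood $\mathcal N$ of $Z$, this gives
\begin{equation}\label{eq.offZ}
e^{W/h}|U|\le Ne^{-c_{\mathcal N}\Lambda/h}\qquad\text{on }M'\setminus\mathcal N .
\end{equation}
In the same way, Lemma \ref{lem.on}(a) gives, near each $p\in Z\setminus\{p_*\}$,
\[
|r-r(p)|+|r_w|\le o(1)|r(p)|+Ne^{-c/h}.
\]
Finitely many of these neighborhoods, together with that of Proposition
\ref{prop.well}, cover $Z$. Passing from one to the next, we find that near $Z$
\begin{equation}\label{eq.onZ}
|r-c_h|+|r_w|\le o(c_h)+CNe^{-c/h}.
\end{equation}

It remains to treat the two parts of $M\setminus M'$, which lie in the physical
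plane. For $x\le-1$, we have $W=0$ and we use \eqref{eq.elliptic}. For
$x\ge x_1$, $W$ is a constant $W_\infty$, and $B+V-\mu\ge c$. Let $\chi(x)$ vanish
for $x\le x_1$ and equal $1$ near $[x_2,\infty)$. Then \eqref{eq.naive} gives, for
every $y_0$,
\[
\|\chi e^{-|y-y_0|}u\|\le\|e^{-|y-y_0|}u\|_{L^2(x_1<x<x_2)} .
\]
By \eqref{eq.offZ}, the right-hand side is at most
$N\langle y_0\rangle^{-m}e^{-(W_\infty+c)/h}$. The first inequality in
\eqref{eq.elliptic} then gives $e^{W/h}|U|\le Ne^{-c/h}$ for $x\ge x_2$, with a
smaller $c$.

Given a small $\eps>0$, choose $\mathcal N$ so that $|\Re\theta-\Theta|\le\eps$ on
$\mathcal N$. Collecting the estimates,
\[
N\le Ce^{\eps/h}\big(h^{-1/2}+Ne^{-c/h}\big)+Ne^{-c_{\mathcal N}/h}.
\]
Hence $N=e^{o(1/h)}$. The other statements follow from \eqref{eq.offZ} and
\eqref{eq.onZ}.
\end{proof}

\subsection{The interaction term}

Let now $\Gamma$ be as in \ref{as4}. Then $W_\infty>W(0)=S/2$. Theorem
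\ref{thm.formula} follows from Theorem \ref{thm.agmon} and the next proposition.

\begin{proposition}\label{prop.gap}
Assume that $N\le e^{\eps/h}$ for some $\eps<W_\infty-S/2$. Assume that
$r(p_0)\ge1$, that $|r-r(p_0)|+|r_w|=o(r(p_0))$ near $p_0$, and that
$e^{W/h}|U|=\O(e^{-c/h})$ on $M\cap\{x=0\}$ outside a sufficiently small
neighborhood of $p_0$. Then $\lambda_1-\lambda_0$ is given by the right-hand side
of \eqref{eq.formula}, multiplied by $(r(p_0)/c_h)^2$.
\end{proposition}

\begin{proof}
We use \eqref{eq.naive} with $\psi=\chi(x)$. On the strip $x_1<x<x_2$, we bound
$u$ by means of $N$ for $|y|\le C/h$, and by \eqref{eq.elliptic} otherwise. This
gives $\|\sqrt V u\|\le Ch^{-1/2}e^{(\eps-W_\infty)/h}$.

The rotation $\mathcal Ru(x,y)=u(-x,-y)$ commutes with $\Lh$. The quasimodes
$u\pm\mathcal Ru$ belong to its two eigenspaces, and their squared norms tend to
$2$. So each eigenspace carries exactly one of $\lambda_0,\lambda_1$, at distance
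at least $ch^2$ from the rest of its spectrum. The Kato--Temple inequality
yields
\[
\lambda_1-\lambda_0=2|\omega|(1+o(1))+\O(e^{-(S+c)/h}),\qquad
\omega=\langle(\Lh-h\mu)u,\mathcal Ru\rangle .
\]
The integrand of $\omega$ is supported in $\{x>0\}$, where
$(\Lh-h\mu)\mathcal Ru=0$. Moreover $\overline{\mathcal Ru}(x,y)=u(-x,y)$. Green's
formula and $\int u\,\partial_yu\dd y=0$ give
\[
\omega=2h\int_{x=0}u\,(h\partial_x+a)u\dd y=-2h^{3/2}\int_{x=0}ug\dd y .
\]
By \eqref{eq.rough}, we may move the contour to $M\cap\{x=0\}$, where only a
neighborhood of $p_0$ contributes. We have $\theta_t=-P/2$. So at $p_0$, where
$\gamma'=0$, we find $\theta=S/2$, $\theta_t=0$ and $\theta_{tt}=-b$. The contour
is tangent there to the $s$-direction. Laplace's method and \eqref{eq.gr} give
\[
\omega\sim4h^2\,r(p_0)^2\,(A^2\kappa)(p_0)\sqrt{\pi h/b}\;e^{-S/h}.
\]
We conclude with \eqref{eq.A0} and the value of $c_h$.
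\end{proof}

\section{Breakdown of the instanton formula}\label{sec.break}

We now vary $b$ by adding constants to $B$. This changes neither $\gamma$ nor
$E-b$, and we keep $\Gamma$ fixed. Let $b_c$ be the supremum of the mean values
of $b-E$ over the regions bounded by excursions over $\Gamma$, with $b_c=0$ if
there is no excursion. All the fluxes are positive for $b>b_c$, and their
infimum $F$ is negative for $0<b<b_c$.

Suppose that $b_c>0$. At $b=b_c$ all the fluxes are non-negative, and by Lemma
\ref{lem.cost} some of them vanish. The corresponding excursions are called
\emph{critical}. Testing with one of them gives $F\le-c(b_c-b)$.

\begin{theorem}\label{thm.break}
Assume that $b_c>0$, that \ref{as1}--\ref{as4} hold at $b=b_c$, and that $\gamma$
increases on $[-1,0]$. Assume that there are $-1<\xi_0<\xi_1<\xi_2<\xi_3<0$ such
that $\gamma'>1$ on $[\xi_0,\xi_3]$, and such that every critical excursion starts
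at an abscissa in $(\xi_0,\xi_1)$, ends at an abscissa in $(\xi_2,\xi_3)$, and
lies in $\{E<b\}$ except for its ends. Then \eqref{eq.break} holds for all
$b<b_c$ close enough to $b_c$.
\end{theorem}

In this section, $\eps$ denotes positive quantities which are independent of $h$
and tend to $0$ as $b\to b_c$. The constants $c$ and the neighborhoods do not
depend on $b$. We write $[\xi,\xi']$ also for the arc of the instanton above that
interval, and we set $z_j=\xi_j+\gamma(\xi_j)$.

Consider a sequence of long paths of negative cost, for parameters tending to
$b_c$, whose ends tend to $M$. By Lemma \ref{lem.cost}(b) and (c),
\begin{equation}\label{eq.limit}
\begin{gathered}
\text{every limit path lies in the slice $s=0$ and consists of one critical}\\
\text{excursion, possibly preceded and followed by arcs of $\Gamma$.}
\end{gathered}
\end{equation}
There is only one such excursion because each of them spans $[\xi_1,\xi_2]$, and
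$z$ does not decrease along an upward path.

\subsection{Estimates outside the arc $[\xi_2,\xi_3]$}

\begin{lemma}\label{lem.N}
We have $N\le e^{\eps/h}$.
\end{lemma}

\begin{proof}
Let $\widetilde\Gamma=(\Gamma-\delta)_+$, with $\delta$ small. The region under an
excursion over $\widetilde\Gamma$ contains an open set lying between
$\widetilde\Gamma$ and $\Gamma$. As in Lemma \ref{lem.cost}(c), its flux at $b_c$ is
therefore positive. By Lemma \ref{lem.cost}(a) and (b), this remains true for $b$
close to $b_c$, depending on $\delta$. So Theorem \ref{thm.agmon} applies to
$\widetilde\Gamma$.

We pass from the corresponding surface $\widetilde M$ to $M$ by \eqref{eq.propag},
with $\ell\le C/\Lambda$. On $M$ we have $\widetilde\Theta=W+\O(\delta)$. By Lemma
\ref{lem.cost} again, the costs of the outgoing paths from $\widetilde M$ to $M$
are bounded below by a quantity which tends to $0$ as $(\delta,b)\to(0,b_c)$.
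\end{proof}

We will twice use the following \emph{shortening} of an upward path. Suppose
that its final portion stays close to $\Gamma_s$, and begins near a point where
$\Gamma_s'>1$. Replace that portion by the segment $w=\text{const}$ leading to
$\Gamma_s$. For each $z$, this segment is at least as close to $\Gamma_s$ as the
discarded portion. Near $\Gamma_s$, the function $\Re P_M$ is positive and grows
with the distance in $w$. So the cost does not increase, provided that the
discarded portion covers the $z$-range of the segment. This is automatic if it
ends on $\Gamma_s$.

\begin{lemma}\label{lem.outside}
Near $[-1,\xi_2]$, we have $|r-c_h|+|r_w|=o(c_h)$. Near $[\xi_3,0]$, we have
\[
|r-r(p_0)|+|r_w|\le o(1)|r(p_0)|+e^{-c/h}.
\]
On $M\cap\{x=0\}$, outside a given neighborhood of $p_0$, we have
$e^{W/h}|U|\le e^{-c/h}$.
\end{lemma}

\begin{proof}
Let $p$ belong to one of these three sets. We claim that, at $b=b_c$, the
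outgoing paths ending near $p$ have $J\ge0$. Otherwise, there are paths of
negative cost whose ends tend to $p$. By \eqref{eq.limit}, their limit ends with
a non-trivial arc of $\Gamma$ beginning in $(\xi_2,\xi_3)$. Shortening them near
the beginning of this arc produces excursions of negative flux at $b_c$, which
is impossible.

By compactness, $J\ge-\eps$ for the paths ending in a fixed neighborhood of the
three sets. So \eqref{eq.tube} holds there, with $N$ replaced by $e^{\eps/h}$. We
conclude as for \eqref{eq.offZ} and \eqref{eq.onZ}.
\end{proof}

In view of Proposition \ref{prop.gap}, it remains to prove that $r(p_0)>0$ and
\begin{equation}\label{eq.goal}
\lim_{h\to0}h\log r(p_0)=-F .
\end{equation}

\subsection{A conservation law}

We work in the slice $s=0$, where all functions are real, on the thin strip
\[
\mathcal T=\{z_2\le z\le z_3,\ |w-w_0(z)|\le\rho\}.
\]
There $\Theta=\theta$. We apply Lemma \ref{lem.on}(b) to the mirror arc
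$[-\xi_3,-\xi_2]$, on which $\gamma'<-1$. It yields an approximate solution
$(\tilde u,\tilde g)$ of \eqref{eq.system}. We set
\[
u^*(x,t)=\tilde u(-x,t),\qquad g^*(x,t)=-\tilde g(-x,t).
\]
After multiplication by a constant, we have on $\mathcal T$
\[
u^*=(1+o(1))A^*e^{(\theta-\Psi)/h},\qquad g^*=\O(e^{(\theta-\Psi)/h}).
\]
Here $A^*>0$, while $\Psi$ vanishes on the instanton and satisfies
$\Psi_z=-P/2$, by \eqref{eq.theta}. Thus $\Psi(Q)$ is the cost of the segment
$w=\text{const}$ from $Q$ to the instanton. Since $\gamma'>1$, we have
$\Psi_{zz}=-bw_0'/2>0$ on the instanton, so $\Psi\ge c(w-w_0)^2$.

The reflection exchanges $\partial_z$ and $-\partial_w$. Hence
\[
(2h\partial_z-a)u^*=-\sqrt h\,g^*,\qquad
(2h\partial_w-a)g^*=\sqrt h\,(\mu-E)u^*+\O(e^{(\theta-c)/h}).
\]
It follows that any solution of \eqref{eq.system} satisfies
\begin{equation}\label{eq.conserv}
\partial_z(u^*g)-\partial_w(g^*u)=\O(e^{(\theta-c)/h}|u|).
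\end{equation}

Above $\Gamma$, let $U^\sharp$ be the part of the series \eqref{eq.series} coming
from the zigzags which start at $x<\xi_1$. Below $\Gamma$, let $U^\sharp=0$. Set
$U^\flat=U-U^\sharp$. Both pairs solve \eqref{eq.system} on each side of $\Gamma$,
in the integrated sense along the characteristics. By \eqref{eq.limit}, the
paths which make up $U^\flat$ on $\mathcal T$ have $J\ge0$, if $\rho$ is small.
Therefore $|U^\flat|\le e^{(\eps-\theta)/h}$ on $\mathcal T$.

Across the arc $[\xi_2,\xi_3]$, the function $u^\flat$ is continuous, because
$u^\sharp$ tends to $0$ there. On the other hand, a line $w=\text{const}$ crosses
this arc from above as $z$ increases. At the crossing, $g^\flat$ jumps by the
limit from above of $g^\sharp$.

We integrate \eqref{eq.conserv} for $U^\flat$ over $\mathcal T$. The sides
$|w-w_0|=\rho$ contribute $\O(e^{-c/h})$. We obtain
\begin{equation}\label{eq.balance}
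\int_{z=z_3}u^*g\dd w=\int_{z=z_2}u^*g^\flat\dd w+\mathcal K+\O(e^{-c/h}),\qquad
\mathcal K=\int_{L}u^*g^\sharp\,|\mathrm dw| ,
\end{equation}
where $L$ consists of the arc $[\xi_2,\xi_3]$ and of the upper half of the side
$z=z_3$.

By Lemma \ref{lem.outside}, \eqref{eq.gr} and Laplace's method, the left-hand side
of \eqref{eq.balance} equals
\[
(C+o(1))\,h\,r(p_0)+\O(e^{-c/h}),
\]
and $C>0$ because $\kappa<0$. By Lemma \ref{lem.outside} and \eqref{eq.elliptic},
\begin{equation}\label{eq.data}
e^{W/h}|U|=e^{o(1/h)}\qquad\text{on }\Gamma\cap\{x\le\xi_1\}.
\end{equation}
The paths ending on the side $z=z_2$ have $J\ge0$, by \eqref{eq.limit}. So both
$u^*g$ and $u^*g^\sharp$ are $e^{o(1/h)}$ on that side, and so is the first term on
the right of \eqref{eq.balance}. Since $F<0$, \eqref{eq.goal} is a consequence of
the next lemma.

\subsection{The sum over the excursions}

\begin{lemma}
For small $h$ we have $\mathcal K>0$, and $h\log\mathcal K\to-F$.
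\end{lemma}

\begin{proof}
A zigzag contributing to $g^\sharp(Q)$, with $Q\in L$, ends with a segment
$w=\text{const}$. Prolonging it to $\Gamma$ gives an excursion of flux
$J+\Psi(Q)\ge F$. With \eqref{eq.data}, this gives
$|\mathcal K|\le e^{-F/h+o(1/h)}$.

For the lower bound, let $\mathcal N$ be a small real neighborhood of
$[\xi_0,\xi_1]$. By Lemma \ref{lem.outside} and \eqref{eq.gr},
\begin{equation}\label{eq.positive}
u\ge ce^{-\theta/h},\qquad g\ge ce^{-\theta/h}\qquad\text{on }\mathcal N .
\end{equation}
We expand $g^\sharp$ as in \eqref{eq.series}, but we stop each integration as soon
as it meets either $\Gamma$ or the line $\tau=\gamma(\xi_0)$. At the points of this
line which are reached, $U^\sharp=U$. Call a zigzag of the new expansion
\emph{good} if it starts in $\mathcal N$ and all its corners lie in $\{E<b\}$. As
$\mu>b$, every good zigzag makes a positive contribution.

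Now consider an excursion of negative flux ending on or near $L$. By
\eqref{eq.limit}, it is uniformly close to a critical excursion prolonged by
arcs of the instanton. We have $E<b$ along the critical excursion, and also just
above the instanton. So the part of our excursion in $\{\tau\ge\gamma(\xi_0)\}$
begins in $\mathcal N$, provided that it starts at $x<\xi_1$, and lies in
$\{E<b\}$ off $\Gamma$.

If a zigzag is not good, we bound its initial value by \eqref{eq.propag} and
\eqref{eq.data}. By the previous paragraph, the complete excursions which appear
in this bound have non-negative flux. These zigzags therefore contribute
$e^{o(1/h)}$ in total.

Finally, let $0<\delta<-F/2$, and take an excursion of flux less than $F+\delta$.
Choose two of its points, close to the start and to the end of the nearby
critical excursion. Replace the portion before the first point by the segment
$z=\text{const}$ coming from $\Gamma$, which has zero cost. Shorten the portion
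after the second point. The flux has not increased. The new excursion goes from
$(\xi_0,\xi_1)$ to $(\xi_2,\xi_3)$ within $\{E<b\}$, and it meets $\Gamma$
transversally at both ends.

Approximating its middle part, we find a good zigzag of flux less than
$F+2\delta$. The same holds for an open set of positions of its corners and of
its end point, and this set does not depend on $h$. By \eqref{eq.positive},
\[
\mathcal K\ge c_\delta\,e^{-(F+2\delta)/h}-e^{o(1/h)} .
\]
Letting $\delta\to0$ completes the proof of the lemma, and of Theorem
\ref{thm.break}.
\end{proof}

\appendix
\section{The polynomial wells}\label{sec.poly}

We prove Theorem \ref{thm.poly}. Let $v(x)=(1-x^{2n})^2=k\gamma^2$. Then
\[
E_s=b+v+k(s^2-\tau^2),\qquad a_s=\tau E_s+\tfrac23k\tau^3,
\]
and \ref{as1}--\ref{as3} hold with $m=2$.

\subsection{The curve $\Gamma$}

For $x\ge0$, set $\Gamma=(\gamma(0)-\vartheta x)_+$, with $\vartheta<1$ close to
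$1$. We have $\gamma(0)<1$, and $|\gamma'|\le2nk^{-n}<1$ on $[0,\gamma(0)]$. So we
can arrange that the support of $\Gamma$ stays in $[-1,1)$, and that
$|\gamma'|<\vartheta$ on its right half. Then $\Gamma<\gamma$ on $(0,1)$.

Let us abbreviate $E_s(x,\Gamma_s)$ to $e_s$. Formula \eqref{eq.slope} reads
\[
e_s\Gamma_s'=e_0\Gamma'+2k\gamma\gamma'(\Gamma-\Gamma_s).
\]
This is non-negative on $[-1,0]$. Where $\Gamma>0$, the definition of $\Gamma_s$
gives
\[
e_s-e_0=\frac{\Gamma-\Gamma_s}{\Gamma_s}
\Big(e_0+\frac{2k}3(\Gamma^2+\Gamma\Gamma_s+\Gamma_s^2)\Big)
\ge(\Gamma-\Gamma_s)\Big(\frac{e_0}\Gamma+2k\Gamma\Big)
\ge2k\gamma(\Gamma-\Gamma_s),
\]
because $e_0+2k\Gamma^2=b+k(\gamma^2+\Gamma^2)$. Hence $\Gamma_s'\ge-\vartheta$ for
$x>0$, and \ref{as4} holds.

No excursion can start on $\{x\ge0\}$, so all of them lie to the left of the
ascending branch. They exist if and only if $\max\gamma'=2n/\sqrt k>1$, and then
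the small ones lie in $\{E<b\}$. So $b_c>0$ if and only if $k<4n^2$. Also
$b_c\le k\gamma(0)^2=1$. Part (a) now follows from Theorem \ref{thm.formula}.

\subsection{The limit of large $n$}

For $0\le\tau\le\gamma(0)$, let $x_+(\tau)\in[-1,0]$ solve $\gamma(x_+)=\tau$, and
let $Y=x_+^{2n}=1-\sqrt k\,\tau$. We write an excursion as
$x=x_+(\tau)-\sigma/(2n)$, with $\sigma\ge0$, and we use the time
$\mathsf t=2n\tau$. Its flux is
\[
\frac1{4n^2}\int G\dd\mathsf t,\qquad G=\sigma\big(b-m_n(Y,\sigma)\big),
\]
where $m_n$ is the mean of $v(x_+)-v$ over $[x_+-\sigma/2n,x_+]$. Note that
$\partial_\sigma G=E$. When $Y$ stays away from $0$, the path is causal if and only
if $\dd\sigma/\dd\mathsf t$ is within $1$ of $x_+'=\O(1/n)$.

As $n\to\infty$, $m_n$ converges, smoothly on compact subsets of
$(0,1]\times[0,\infty)$, to
\[
m_\infty=2Y\phi(\sigma)-Y^2\phi(2\sigma),\qquad
\phi(\sigma)=\frac{e^\sigma-1-\sigma}\sigma .
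\]
Moreover, $m_n$ is at most the mean of $(1-v)_+\le2x^{2n}$, and
$\int(1-v)_+\dd x\le C/n$. Hence $m_n\le C/\sigma$, and the positive part of $m_n$
is uniformly small when $\sigma$ is bounded, $Y$ is small and $n$ is large.

We claim that $m_\infty$ attains its maximum $m_*>0$ at a single point
$(Y_*,\sigma_*)$, which is non-degenerate. The maximum in $Y$ is attained at
$\phi(\sigma)/\phi(2\sigma)\in(0,1)$, and its inverse is
$\phi(2\sigma)/\phi(\sigma)^2$. This function tends to infinity at $0$ and at
infinity. It takes the value $l$ at the positive zeros of
\[
\sigma(e^{2\sigma}-1-2\sigma)-2l(e^\sigma-1-\sigma)^2 .
\]
By Rolle's theorem, this exponential polynomial has at most six real zeros,
counted with multiplicity. Three of them are at $0$. Every minimum point is a
zero of even order, so there is only one, of order two. This proves the claim.

We have $b_c\le\max m_n$. Conversely, we can test with an excursion which stays
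at $\sigma=\sigma_*$ during a short fixed interval of heights around
$\tau_*=(1-Y_*)/\sqrt k$. Therefore $b_c\to m_*$.

From now on $b=b_c$ and $n$ is large. The set $K=\{m_n\ge b_c\}$ is convex and
shrinks to $(Y_*,\sigma_*)$, because $m_n$ is concave near that point. Outside
$K$, we have $G>0$ for $\sigma>0$. So a critical excursion must visit $K$. No
modification can lower its flux, and we use this three times.

\subsection{The critical excursions}

\emph{Their heights tend to $\tau_*$.} Fix a small $\delta>0$. After its last
visit to $K$, an excursion could return to $\sigma=0$ at full speed, with
$\int G\dd\mathsf t=\O(1)$. So the rest of a critical excursion has
$\int G\dd\mathsf t=\O(1)$. Suppose that it reaches the height $\tau_*+3\delta$.
Since $G\ge c_\delta\sigma$ for $|\tau-\tau_*|\ge\delta$, we have $\sigma=\O(1/n)$ at
some height in $[\tau_*+\delta,\tau_*+2\delta]$. But $G$ increases with $\sigma$ for
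small $\sigma$, so returning to $0$ at full speed from there would lower the flux.
This is a contradiction. The same argument applies before the first visit to
$K$. In particular $\gamma'>1$ at all these heights.

\medskip

\emph{Any two of them overlap in height.} Suppose that one of them ends no later
than the other starts. Join them by $\sigma=0$, and choose a time at which each
one is in $K$. By convexity, every height between these two times meets $K$. At
these heights, $G$ has a minimum over $\sigma\ge0$ at a point $\sigma_0(\tau)$ near
$\sigma_*$. This minimum is non-degenerate, so
$\dd\sigma_0/\dd\mathsf t=\O(1/n)$.

Between the two times, replace the path by $\sigma_0$, with two junctions of
duration $o(1)$. The original path spends a time at least $c$ in
$\{\sigma_*/3\le\sigma\le2\sigma_*/3\}$, where $G\ge c$. So the new path is an
excursion with $\int G\dd\mathsf t\le-c^2+o(1)<0$, a contradiction.

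By Lemma \ref{lem.cost}(b), any limit of critical excursions contains a critical
excursion. Hence the highest starting point and the lowest end point are both
attained. By the overlap, the former is strictly below the latter. This
provides the numbers $\xi_0<\xi_1<\xi_2<\xi_3$.

\medskip

\emph{They lie in $\{E<b\}$.} For $x<0$, this set is
$\{x_-(\tau)<x<x_+(\tau)\}$, where $x_-=-(1+\sqrt k\,\tau)^{1/2n}$ is $1$-Lipschitz.
Choose $\delta>0$ so small that, at the heights considered, $x_-+\delta<x_+$ and
$E>0$ for $x\le x_-+\delta$. If a critical excursion $X(\tau)$ reached
$x_-(\tau)$, then $\max(X,x_-+\delta)$ would be an excursion of negative flux.

\medskip

The assumptions of Theorem \ref{thm.break} are thus satisfied, and part (b) of
Theorem \ref{thm.poly} follows. \qed

\end{document}
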